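\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\vnu}{\vect\nu}
\newcommand{\vone}{\vect 1}
\newcommand{\vzero}{\vect 0}
\newcommand{\vG}{\vect G}
\newcommand{\vm}{\vect m}
\newcommand{\wA}{\widetilde A}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\vare}{\varepsilon}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
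\newtheorem{ass}[defn]{Assumption}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\square$\par\medskip}

\begin{document}

\title{Leaving zero: Markov-modulated Brownian motion with a general
reactive boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the Markov processes that have finitely many states at level
zero and behave above zero like a given Markov-modulated Brownian motion
(MMBM). The variances may vanish and the phase process may be reducible. For
each such process we give the resolvent and, under negative drift, all the
stationary distributions. The formulas of Latouche and Nguyen for sticky
boundaries, with and without resampling of the phase, are two special cases.
We also show that the processes without jumps away from zero are exactly the
limits of flip-flop fluid queues, and we give an approximation of the
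stationary distribution of these queues with an error bound that is uniform
over all their possible transition rates at the boundary.
\end{abstract}

\section{Introduction}
\label{s:intro}

A buffer that runs empty seldom resumes as if nothing had happened. The server
may go to sleep, a controller may select another mode, or a batch of work may
be released. For buffers driven by a Markov-modulated Brownian motion (MMBM),
such mechanisms have been analyzed one at a time. Our purpose is to list all
the mechanisms that are possible with finitely many states at level zero, and
to solve them together.

Let $\{\varphi(t)\}$, the phase, be a Markov chain on $\MM=\{1,\ldots,m\}$
with generator $Q$, and let $\{W(t)\}$ be an independent standard Brownian
motion. The level of the MMBM is
\[
X(t)=X(0)+\int_0^t\mu_{\varphi(s)}\,\ud s+\int_0^t\sigma_{\varphi(s)}\,\ud W(s),
\]
with $\sigma_i\ge0$. We write $D=\diag(\mu_i)$ and $\Theta=\diag(\sigma_i)$.

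Latouche and Nguyen~\cite{ln17} make level zero sticky by a change of clock,
as Harrison and Lemoine~\cite{hl81} did for Brownian motion. They regulate $X$
at zero, denote by $r_i(t)$ the part of the regulator accumulated in phase
$i$, and run the regulated process with the inverse of
\begin{equation}\label{e:V}
V(t)=t+\sum_i r_i(t)/\omega_i .
\end{equation}
They assume that $Q$ is irreducible, that the mean drift is negative and that
all $\sigma_i>0$. Their main result \cite[Theorem 4.4]{ln17} is that the
stationary distribution function is
\begin{equation}\label{e:LN}
\vG(x)=\gamma\,\vnu\big(A^{-1}+2(-K)^{-1}(I-e^{Kx})\Theta^{-1}\big),
\qquad \vnu\Theta U=\vzero .
\end{equation}
Here $A=\diag(\omega_i/\sigma_i)$, $U$ is the generator of the phase at
downward first passage times, $K=\Theta U\Theta^{-1}+2\Theta^{-2}D$, and
$\gamma$ is a normalizing constant. The proof goes through fast oscillating
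fluid queues, called flip-flop queues~\cite{ln15}. A second family of queues,
in which the phase is resampled at zero, leads to a similar formula
\cite[Theorem 7.5]{ln17}. That formula requires the resampling to be
irreducible, and the limiting process is not constructed.

Other particular boundaries have been solved. Gribaudo {\it et
al.}~\cite{gmst08} and Horv\'ath and Telek~\cite{ht17} treat reflecting and
absorbing phases, and \cite{ht17} allows for zero variances. Battagliola {\it
et al.}~\cite{bmp26} treat a boundary where the process is held and then
jumps. The feedback mechanisms in \cite{ln16,ls18} involve a second threshold,
and they are outside our scope. Nguyen and Peralta~\cite{np22} obtain a rate
of strong convergence for the flip-flop approximation without boundary.

Complete lists of boundary behaviors are known in the absence of modulation.
They are due to Feller~\cite{f52}, Wentzell~\cite{w59} and It\^o and
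McKean~\cite{im63} for the half-line; see \cite{w18,bp25} for star graphs and
\cite{efm25} for two half-lines. Li and Wang~\cite{lw26} approximate every
Brownian motion on the half-line by random walks. Bobrowski and
Ratajczyk~\cite{br26} show that fast exchanges between the end points of
several half-lines merge them into the center of a Walsh process. We are not
aware of a corresponding list for MMBMs, where the half-lines are coupled at
every level and some of them carry no diffusion.

We prove the following, for any generator $Q$ and any $\sigma_i\ge0$.
\begin{itemize}
\item Every boundary behavior is given by a partition of the states at level
zero into blocks, together with four parameters: sojourn $S$, departure $N$,
transitions $L$ between blocks, and jumps $J$. All admissible values occur
(Theorems~\ref{t:class} and~\ref{t:process}).
\item Under negative drift, the stationary distributions are given by one
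formula, in terms of the invariant vectors of a finite generator
(Theorem~\ref{t:stat}). It contains both results of~\cite{ln17}.
\item A formula of the same type holds for the flip-flop queue with
oscillation rate $\lambda$, up to an error $C/\sqrt\lambda$ in total
variation, where $C$ does not depend on the rates at the boundary
(Theorem~\ref{t:uniform}).
\item Every sequence of flip-flop queues with $\lambda\to\infty$ has a
convergent subsequence, and the limits are exactly the processes with $J=0$
(Theorems~\ref{t:limits} and~\ref{t:weak}).
\end{itemize}

The tools are classical. We find the boundary condition by Wentzell's
compactness argument~\cite{w59}, and the shape of the resolvent is familiar
from excursion theory (Rogers~\cite{r83}). For the fluid queues we combine
perturbed test functions \cite[Chapter 12]{ek86} with entrywise perturbation
bounds in the manner of O'Cinneide~\cite{o93}.

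We analyze in Section~\ref{s:prelim} the MMBM up to its first visit to zero.
The classification is in Section~\ref{s:class} and the stationary distribution
in Section~\ref{s:stat}. We turn to fluid queues in Section~\ref{s:flip}, and
we solve the resampling model without irreducibility in
Section~\ref{s:resampling}. A few remarks in Section~\ref{s:conclusion} close
the paper.

\paragraph{Notation}
The symbols $\vone$ and $\vzero$ stand for vectors, or functions, identically
equal to 1 and to 0, and $\vect e_i$ is the $i$th unit vector. A function of
level and phase is written as a column vector $u(x)$ with components $u_i(x)$.
Kernels act on functions to their right and on measures to their left. We
write $\|\cdot\|$ for the supremum norm of a function and for the total
variation norm of a measure. A closed class is a closed communicating class.

\section{Preliminaries}
\label{s:prelim}

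Let $\MM_\sigma$ be the set of phases with $\sigma_i>0$. We split the other
phases into $\MM_u$, $\MM_d$ and $\MM_0$, according to whether $\mu_i>0$,
$\mu_i<0$ or $\mu_i=0$. The level reaches zero from above in a phase of
$\MM_-=\MM_\sigma\cup\MM_d$, and it can rise in the phases of
$\MM_+=\MM_\sigma\cup\MM_u$.

The states at level zero form a non-empty finite set $\BB\supseteq\MM_-$. A
process that reaches zero in phase $i$ arrives in the state $i\in\BB$. One may
take $\BB=\MM$, or add further states. The whole state space is
$\EE=\II\cup\BB$, where $\II=(0,\infty)\times\MM$. We obtain a compact space
$\bar\EE$ by adding the end points $(0+,i)$ and $(\infty,i)$ to each
half-line; the states of $\BB$ remain isolated points, distinct from these end
points. We write $\CC=C(\bar\EE)$.

Let $\tau$ be the first time when $X$ equals zero. For $z\in\II$, a function
$g$ on $\EE$ and a vector $v\in\RR^\BB$, define
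\begin{align*}
R^0_qg(z)&=\E_z\Big[\int_0^\tau e^{-qt}g(X(t),\varphi(t))\,\ud t\Big],\\
H_qv(z)&=\E_z[e^{-q\tau}v_{\varphi(\tau)};\ \tau<\infty].
\end{align*}
On $\BB$ we set $R^0_qg=0$ and $H_qv=v$. For $q>0$ we have
$qR^0_q\vone+H_q\vone=\vone$ and, by the Markov property,
\begin{equation}\label{e:res0}
R^0_p=R^0_q+(q-p)R^0_pR^0_q,\qquad H_p=H_q+(q-p)R^0_pH_q
\qquad(p\ge0).
\end{equation}
The next assumption is in force whenever a discount rate is equal to zero, and
only then.

\begin{ass}\label{a:drift}
For each closed class of $Q$, with stationary probability vector
$\vect\alpha$, one has $\vect\alpha D\vone<0$.
\end{ass}

For fixed $q\ge0$, we choose $\delta>0$ so small that all eigenvalues of
\[
\Omega=\tfrac12\delta^2\Theta^2+\delta D+Q-qI
\]
have negative real parts. This is clearly possible if $q>0$. It is possible if
$q=0$ because the Perron eigenvalue of a closed class has derivative
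$\vect\alpha D\vone$ at $\delta=0$, and that of any other class is already
negative. As $-\Omega^{-1}\ge0$, the vectors $\vect h=-\Omega^{-1}\vone$ and
$\vect a=-\vone^{\sf T}\Omega^{-1}$ are strictly positive. With
$\cA u=\frac12\Theta^2u''+Du'+Qu$, we have
\begin{equation}\label{e:lyap}
(\cA-q)\ell=-e^{\delta x}\vone,\qquad\text{where }\ell(x)=e^{\delta x}\vect h .
\end{equation}
For $q=0$ this gives $\cA\ell\le-c\ell$ for some $c>0$, so that
$\P_{x,i}[\tau>t]\le Ce^{\delta x-ct}$. Together with optional stopping, this
shows that
\begin{equation}\label{e:mean}
x/\max_k|\mu_k|\ \le\ \E_{x,i}[\tau]\ \le\ C(1+x).
\end{equation}

The behavior of a function at the start of an excursion is recorded by the
vector $\nabla u$, indexed by $\MM_+$:
\[
(\nabla u)_j=u_j'(0+)\quad\text{for }j\in\MM_\sigma,\qquad
(\nabla u)_j=u_j(0+)\quad\text{for }j\in\MM_u .
\]
We define $U(q)=\nabla H_q$, a matrix indexed by $\MM_+\times\BB$, and
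$\eta_q=\nabla R^0_q$. The first lemma shows that these are well defined.

\begin{lem}\label{t:regular}
Let $u=R^0_qg+H_qv$, where $q\ge0$, $g\in\CC$ and $\|g\|,\|v\|\le1$.
\begin{itemize}
\item[(a)] On $[0+,\infty)$, the function $u_i$ is of class $C^2$ for
$i\in\MM_\sigma$, of class $C^1$ for $i\in\MM_u\cup\MM_d$, and continuous for
$i\in\MM_0$. Moreover $(q-\cA)u=g$, and $u_i(0+)=v_i$ for $i\in\MM_-$.
\item[(b)] The functions $u$, $\Theta u'$ and $\Theta u''$ are bounded by $C$
if $q>0$, and by $C(1+x)$ if $q=0$, with $C$ independent of $g$ and $v$. If
$q>0$, then $u\in\CC$ and $u(\infty)=(qI-Q)^{-1}g(\infty)$.
\item[(c)] All components of $\eta_q\vone$ are strictly positive. For
$j\in\MM_+$ and $i\in\MM_-$ with $i\ne j$, the entry $U_{ji}(q)$ is strictly
positive if $i$ is accessible from $j$ under $Q$, and is zero otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The bound on $u$ follows from its definition and from (\ref{e:mean}). Put
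$c_i=q-Q_{ii}$ and $f_i=g_i+\sum_{k\ne i}Q_{ik}u_k$, and note that $c_i=0$
implies $\mu_i<0$. For $i\in\MM_\sigma$, let $\theta_+>0\ge-\theta_-$ be the
roots of $\frac12\sigma_i^2\theta^2+\mu_i\theta=c_i$. We condition on the
first change of phase and find
\begin{align*}
u_i(x)&=e^{-\theta_-x}v_i+\frac2{\sigma_i^2}\int_0^x\!e^{-\theta_-(x-y)}
 \!\int_0^\infty\!e^{-\theta_+s}f_i(y+s)\,\ud s\,\ud y, && i\in\MM_\sigma,\\
u_i(x)&=\frac1{\mu_i}\int_0^\infty e^{-c_is/\mu_i}f_i(x+s)\,\ud s,
 && i\in\MM_u,\\
u_i(x)&=e^{-c_ix/|\mu_i|}v_i+\frac1{|\mu_i|}\int_0^x
 e^{-c_i(x-y)/|\mu_i|}f_i(y)\,\ud y, && i\in\MM_d,
\end{align*}
and $c_iu_i=f_i$ for $i\in\MM_0$. The components outside $\MM_0$ are therefore
continuous on $[0+,\infty)$. So are the others, because the restriction of
$qI-Q$ to $\MM_0$ is a principal submatrix of $-\Omega$, hence non-singular.
Thus $f$ is continuous, and (a) and the bounds in (b) follow by
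differentiation. The limit at infinity follows by dominated convergence, since
$\tau\to\infty$ in probability as $x\to\infty$.

If $v_j=0$ or $j\in\MM_u$, the formulas show that $(\nabla u)_j$ is a positive
multiple of a Laplace transform of $f_j$. This gives $\eta_q\vone>\vzero$. For
$u=H_q\vect e_i$, the component $u_k$ is strictly positive on $(0,\infty)$ if
$k=i$ or if $i$ is accessible from $k$, because the phase may move quickly to
$i$ and stay there until $\tau$. It is zero otherwise. This proves (c).
\end{proof}

The rows of $\eta_q$ are the occupation measures of excursions. We compute
them by duality, which is the device used for regulated processes in
\cite{r94,a95}. An exponential tilt makes irreducibility unnecessary.

Put $\Delta=\diag(\vect a)$. The matrix
$\widehat Q=\Delta^{-1}\Omega^{\sf T}\Delta$ has non-negative off-diagonal
entries and strictly negative row sums. Consider the killed MMBM with
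sub-generator $\widehat Q$, drifts $-(D+\delta\Theta^2)$ and volatilities
$\Theta$. It reaches zero in the phases of $\MM_+$. By the strong Markov
property, its matrix of first passage probabilities from level $x$ to zero has
the form $\widehat H(x)=\widehat H(0+)e^{\widehat Ux}$. Here $\widehat U$ is a
sub-generator on $\MM_+$, and the rows of $\widehat H(0+)$ indexed by $\MM_+$
form the identity matrix. Let $\Sigma$ be the diagonal matrix on $\MM_+$ with
entries $2/(a_j\sigma_j^2)$ on $\MM_\sigma$ and $1/(a_j\mu_j)$ on $\MM_u$, and
define
\[
F(q)=\Sigma\widehat U^{\sf T}\Sigma^{-1}-\delta I,\qquad
\Phi(q)=\Sigma\widehat H(0+)^{\sf T}\Delta .
\]
We write $U$, $F$ and $\Phi$ for the values at $q=0$.

\begin{lem}\label{t:eta}
For $q\ge0$, the operator $\eta_q$ is a finite non-negative kernel, given by
\begin{equation}\label{e:eta}
\eta_qg=\int_0^\infty e^{F(q)x}\Phi(q)g(x)\,\ud x .
\end{equation}
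If all $\sigma_i>0$ and $\BB=\MM$, then $H_q(x)=e^{U(q)x}$, the matrix $U$ is
that of (\ref{e:LN}), and $e^{Fx}\Phi=2\Theta^{-1}e^{Kx}\Theta^{-1}$.
\end{lem}

\begin{proof}
The matrix
$k(x)=e^{F(q)x}\Phi(q)=e^{-\delta x}\Sigma\widehat H(x)^{\sf T}\Delta$ is
non-negative and decays exponentially. The proof of Lemma~\ref{t:regular}
applies to the killed process, so that
$\frac12\Theta^2\widehat H''-(D+\delta\Theta^2)\widehat H'+\widehat Q\widehat H=0$.
After transposition, this reads $\frac12k''\Theta^2-k'D+k(Q-qI)=0$. For
$u=R^0_qg+H_qv$, the function
\[
\beta=\tfrac12(k\Theta^2u'-k'\Theta^2u)+kDu
\]
therefore has derivative $k(\cA-q)u=-kg$. It vanishes at infinity, and so
$\int_0^\infty kg\,\ud x=\beta(0+)$.

The columns of $k(0)$ indexed by $\MM_+$ form a diagonal matrix, with entries
$2/\sigma_j^2$ and $1/\mu_j$. If $v=\vzero$, then $u_i(0+)=0$ on $\MM_-$, and
$\beta(0+)=\nabla u$. This proves (\ref{e:eta}).

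If all $\sigma_i>0$ and $\BB=\MM$, then $H_q(x+y)=H_q(x)H_q(y)$ and
$\Phi(q)=2\Theta^{-2}$. We take $g=0$ and obtain from $\beta(0+)=\vzero$ that
$F=U+2\Theta^{-2}D=\Theta^{-1}K\Theta$.
\end{proof}

\section{MMBM with a general boundary}
\label{s:class}

We describe processes through their resolvents, so as to impose no regularity
on the phase at level zero.

\begin{defn}\label{d:ext}
An {\em extension} of the MMBM is a family $\{R_q:q>0\}$ of non-negative
kernels on $\EE$ such that $qR_q\vone=\vone$, $R_q=R_p+(p-q)R_pR_q$, and
\begin{equation}\label{e:ext}
R_qg=R^0_qg+H_q\big((R_qg)|_\BB\big).
\end{equation}
\end{defn}

Any conservative Markov process on $\EE$ that follows the MMBM until $\tau$,
and has the strong Markov property at $\tau$, has an extension as its
resolvent. Killing at the boundary is included by adding an absorbing state to
$\BB$.

For $b\subseteq\BB$, define $d_b\in\CC$ as follows: $d_b=0$ on $b$,
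$d_b(x,i)=\min(x,1)$ if $i\in b\cap\MM_-$, and $d_b=1$ elsewhere.

\begin{defn}\label{d:data}
{\em Boundary data} consist of a partition $\PP$ of $\BB$ into {\em blocks},
and of
\begin{itemize}
\item a matrix $S\ge0$ on $\PP\times\BB$, with $S_{bk}=0$ for $k\notin b$;
\item a matrix $N\ge0$ on $\PP\times\MM_+$, with $N_{bj}=0$ for
$j\in\MM_\sigma\setminus b$;
\item a generator $L$ on $\PP$;
\item measures $J_b$ on $\II$, for $b\in\PP$, with $\int d_b\,\ud J_b<\infty$.
\end{itemize}
The data are {\em admissible} if there is no closed class of $L$ on which all
the rows of $S$, $N$ and $J$ vanish.
\end{defn}

One may think of a block as a single point, at which a local time is running.
Per unit of that local time, the process spends $S_{bk}$ units of real time in
state $k$, starts excursions in phase $j$ with intensity $N_{bj}$, moves to
block $c$ at rate $L_{bc}$, and jumps according to $J_b$. Admissibility
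excludes cycles that take no time.

For a function $u$ that takes a constant value $u(b)$ on each block $b$, put
\begin{align*}
(\Lambda u)_b={}&\sum_{j\in\MM_\sigma}N_{bj}u_j'(0+)
 +\sum_{j\in\MM_u}N_{bj}\big(u_j(0+)-u(b)\big)\\
&+\sum_{c\in\PP}L_{bc}u(c)+\int\big(u-u(b)\big)\,\ud J_b .
\end{align*}
The integral converges for the bounded functions of Lemma~\ref{t:regular},
since $|u-u(b)|\le Cd_b$. The boundary condition attached to the data is
\begin{equation}\label{e:bc}
\Lambda u=S(qu-g).
\end{equation}
Let $\Pi$ be the matrix on $\BB\times\PP$ with $\Pi_{kb}=1$ if $k\in b$, and
$0$ otherwise. We define a square matrix and a kernel by
\begin{equation}\label{e:TM}
T(q)=\Lambda H_q\Pi-qS\Pi,\qquad M_q=S+N\eta_q+JR^0_q .
\end{equation}
For $q>0$, the function $u=R^0_qg+H_q\Pi w$ satisfies (\ref{e:bc}) if and only
if
\begin{equation}\label{e:linear}
T(q)w+M_qg=\vzero .
\end{equation}

\begin{lem}\label{t:T}
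Let the data be admissible. The off-diagonal entries of $T(q)$ are
non-negative, and $T(0)$ is a generator. For $q>0$, we have
$T(q)\vone=-qM_q\vone$, and $-T(q)$ has a non-negative inverse. For
$0\le p<q$,
\begin{equation}\label{e:MT}
M_p=M_q+(q-p)M_pR^0_q,\qquad T(p)=T(q)+(q-p)M_pH_q\Pi .
\end{equation}
\end{lem}

\begin{proof}
For $c\ne b$, the function $H_q\Pi\vect e_c$ is non-negative and vanishes on
$b$, so that $T_{bc}(q)\ge0$. We have $\Lambda\vone=\vzero$ and
$\Lambda R^0_q=M_q-S$. The row sums now follow from
$H_q\vone=\vone-qR^0_q\vone$ and $H_0\vone=\vone$, and (\ref{e:MT}) follows
from (\ref{e:res0}).

By Lemma~\ref{t:regular}(c), $(M_q\vone)_b=0$ only if the rows $b$ of $S$, $N$
and $J$ vanish, and in that case the rows $b$ of $T(q)$ and $L$ are equal. By
admissibility, every block leads under $T(q)$ to one with a strictly negative
row sum. Thus $T(q)$ is a transient sub-generator for $q>0$.
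\end{proof}

\begin{thm}\label{t:class}
For all admissible data,
\begin{equation}\label{e:R}
R_q=R^0_q+H_q\Pi(-T(q))^{-1}M_q,\qquad q>0,
\end{equation}
is an extension of the MMBM. Conversely, every extension is given by
(\ref{e:R}) for some admissible data.
\end{thm}

\begin{proof}
The kernels (\ref{e:R}) are non-negative and satisfy (\ref{e:ext}), and
$qR_q\vone=\vone$ by Lemma~\ref{t:T}. Take $g\in\CC$, $u=R_qg$ and
$\tilde g=g+(p-q)u$. By (\ref{e:res0}), $u=R^0_p\tilde g+H_p(u|_\BB)$. Since
$pu-\tilde g=qu-g$, the condition (\ref{e:bc}) holds for the pair
$(p,\tilde g)$. The solution of (\ref{e:linear}) is unique, so that
$u=R_p\tilde g$. This is the resolvent equation.

Conversely, let $\{R_q\}$ be an extension. We put $k$ and $k'$ in the same
block if $R_q(k,\cdot)=R_q(k',\cdot)$ for all $q$. We fix a block $b$ and
proceed in three steps.

{\em A boundary condition on $\bar\EE$.} Let $\rho_p$ be the probability
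measure $pR_p(k,\cdot)$, for $k\in b$. For $g\in\CC$ and $u=R_qg$, the
resolvent equation gives
\begin{equation}\label{e:pre}
p\int(u-u(b))\,\ud\rho_p=\int(qu-g)\,\ud\rho_p .
\end{equation}
Put $c_p=1+p\int d_b\,\ud\rho_p$. The masses of the measures $\rho_p/c_p$ and
$p\,d_b\rho_p/c_p$ add up to one. Along some sequence $p\to\infty$, these
measures converge weakly on $\bar\EE$ to measures $s$ and $\zeta$, whose
masses add up to one. As $\int d_b\,\ud\rho_p/c_p\le1/p$, the measure $s$ is
carried by $\{d_b=0\}$. As the points of $b$ are isolated, $\zeta(b)=0$.

By (\ref{e:ext}) and Lemma~\ref{t:regular}, the quotient $(u-u(b))/d_b$
belongs to $\CC$ if we give it the value $u_i'(0+)$ at $(0+,i)$ for
$i\in b\cap\MM_-$, and the value 0 on $b$. We divide (\ref{e:pre}) by $c_p$
and obtain in the limit
\begin{equation}\label{e:went}
\int\frac{u-u(b)}{d_b}\,\ud\zeta=\int(qu-g)\,\ud s
\qquad\text{for all }q>0,\ g\in\CC .
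\end{equation}

{\em Removal of the superfluous terms.} Choose $g_n\in\CC$ with
$0\le g_n\le1$, equal to 1 on $\bar\EE\setminus\EE$, and tending to 0 at every
point of $\EE$. Since $R_1$ is a kernel on $\EE$, the vectors
$v_n=(R_1g_n)|_\BB$ tend to zero. We write $R_1g_n=y_n+H_1v_n$, where
$y_n=R^0_1g_n$ is non-negative and vanishes on $\{d_b=0\}$. By (\ref{e:went}),
\[
\int\frac{y_n}{d_b}\,\ud\zeta+\int g_n\,\ud s=O(\|v_n\|)\longrightarrow0 .
\]
Both integrands are non-negative. Hence $s$ does not charge
$\bar\EE\setminus\EE$, and it is carried by $b$. Furthermore, by
Lemma~\ref{t:regular} and the equation $(1-\cA)y_n=g_n$, the quotient
$y_n/d_b$ is
\begin{itemize}
\item equal to 1 at $(\infty,i)$, for all $i$;
\item at least $1/(1-Q_{ii})$ at $(0+,i)$, for $i\in\MM_0$;
\item at least $1/|\mu_i|$ at $(0+,i)$, for $i\in b\cap\MM_d$.
\end{itemize}
Therefore $\zeta$ charges none of these points.

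We now set $S_{bk}=s(\{k\})$, and $J_b=\zeta/d_b$ on $\II$. For
$j\in\MM_u\cup(b\cap\MM_\sigma)$, we let $N_{bj}$ be the mass of $\zeta$ at
$(0+,j)$. For $c\ne b$, we let $L_{bc}$ be the mass of $\zeta$ on
$c\cup\{(0+,i):i\in c\cap\MM_-\}$, a set on which $u=u(c)$. This accounts for
all of $s$ and $\zeta$, and (\ref{e:went}) becomes row $b$ of (\ref{e:bc}).

{\em Admissibility.} Suppose that $S$, $N$ and $J$ vanish on a closed class of
$L$. No block has all its data equal to zero, so the class contains at least
two blocks. By (\ref{e:bc}), each function $R_qg$ with $g\in\CC$ is harmonic
for $L$ on that class, hence constant there. This contradicts the definition
of the blocks. The data are therefore admissible, and (\ref{e:R}) follows from
(\ref{e:linear}).
\end{proof}

It remains to show that every extension comes from a process. Let
$\widehat\EE$ be the compact space obtained from $\bar\EE$ by identifying
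$(0+,i)$ with $i$ for $i\in\MM_-$, and by identifying the states of $\BB$ that
have the same rows in every $R_q$.

\begin{thm}\label{t:process}
For every extension, there is a strong Markov process on $\widehat\EE$, with
c\`adl\`ag paths, whose resolvent is the image of $\{R_q\}$. Started in $\II$,
it has the law of the MMBM on $[0,\tau)$.
\end{thm}

\begin{proof}
We use Ray's theorem \cite[Sections III.36--38]{rw00}. It states that a
conservative resolvent of positive operators on the continuous functions of a
compact metric space belongs to a c\`adl\`ag strong Markov process, possibly
with branching points, provided that the continuous supermedian functions
separate points. A function $f\ge0$ is supermedian if $pR_{p+1}f\le f$ for all
$p>0$.

By Lemma~\ref{t:regular}, $R_q$ maps $\CC$ into $C(\widehat\EE)$. The function
$f=H_1\vone$ is supermedian since, by (\ref{e:ext}) and (\ref{e:res0}),
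$pR_{p+1}f\le pR^0_{p+1}f+H_{p+1}\vone=f$. It is equal to 1 on the image of
$\BB$ and smaller than 1 elsewhere. The functions $R_1g$, for
$0\le g\in C(\widehat\EE)$, are also supermedian, and they span the common
range of the $R_p$ on $C(\widehat\EE)$. They separate the points where $f<1$,
because $pR_pg\to g$ there as $p\to\infty$. They separate the points in the
image of $\BB$ as well. Indeed, these are separated by the functions $u=R_qg$
with $g\in\CC$, and $pR_pu=u+R_p(qu-g)\to u$. Thus Ray's theorem applies.

Let $P_t$ be the transition function of the process, and $P^0_t$ that of the
MMBM killed at $\tau$. Take $z\in\II$ and $0\le g\in C(\widehat\EE)$. As
$(R_q)^n\ge(R^0_q)^n$ for all $n$, the function $q\mapsto(R_q-R^0_q)g(z)$ is
completely monotone. By Bernstein's theorem and right continuity,
$P_tg(z)\ge P^0_tg(z)$ for all $t$. Hence the law of the path on $[0,t]$
dominates the law of the MMBM restricted to $\{t<\tau\}$.

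Let $\tau'$ be the minimum of a fixed time and of the first time when the
level is at most a fixed positive value. For the MMBM, $\tau'<\tau$. We split
an event observed by time $\tau'$ according to the interval $[(k-1)/n,k/n)$
that contains $\tau'$, apply the domination at $t=k/n$, and let $n\to\infty$.
The law of the process stopped at $\tau'$ thus dominates that of the stopped
MMBM. Both are probability measures, so they are equal.
\end{proof}

\section{Stationary distribution}
\label{s:stat}

In this section Assumption~\ref{a:drift} holds and the data are admissible. A
probability measure $\pi$ on $\EE$ is stationary if $q\pi R_q=\pi$ for all
$q>0$. Its image in $\widehat\EE$ is then invariant for the process of
Theorem~\ref{t:process}. We write $T=T(0)$, $M=M_0$ and $\vm=M\vone$, with the
convention $0\cdot\infty=0$. By (\ref{e:mean}), $m_b$ is finite if and only if
$\int_{\{x>1\}}x\,\ud J_b$ is finite.

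\begin{thm}\label{t:stat}
The stationary distributions of the extension (\ref{e:R}) are exactly the
measures
\begin{equation}\label{e:pi}
\pi=\vnu\,(S+N\eta_0+JR^0_0),\qquad
\text{where }\vnu\ge\vzero,\quad\vnu T=\vzero,\quad\vnu\vm=1 .
\end{equation}
The masses at level zero are given by $\vnu S$, and the masses of $(0,x]$ in
the different phases by
\[
\vnu N(-F)^{-1}(I-e^{Fx})\Phi+\vnu JR^0_0\big((0,x]\times\cdot\,\big).
\]
A stationary distribution exists if and only if $\vm$ is finite on some closed
class of $T$.
\end{thm}

\begin{proof}
Let $\pi=\vnu M$ be as in (\ref{e:pi}). By (\ref{e:R}) and (\ref{e:MT}),
\[
q\pi R_q=\vnu(M-M_q)+\vnu(T-T(q))(-T(q))^{-1}M_q=\vnu M .
\]
Conversely, let $\pi$ be stationary and put
$\vnu=\pi H_1\Pi(-T(1))^{-1}\ge\vzero$. The equation $\pi=\pi R_1$ reads
$\pi=\vnu M_1+\pi R^0_1$. Now $(R^0_1)^n\vone$ is the probability that $\tau$
exceeds an independent sum of $n$ unit exponential variables, and it decreases
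to zero. By iteration,
\[
\pi=\vnu M_1\sum_{n\ge0}(R^0_1)^n .
\]
The same iteration, applied to $\eta_0=\eta_1+\eta_0R^0_1$, gives
$\eta_0=\eta_1\sum_{n\ge0}(R^0_1)^n$. In addition, $SR^0_1=0$ and
$\sum_{n\ge1}(R^0_1)^n=R^0_0$. Hence $\pi=\vnu M$, and $\vnu\vm=1$. By
(\ref{e:MT}),
\[
-\vnu T(1)=\pi H_1\Pi=\vnu MH_1\Pi=\vnu(T-T(1)),
\]
so that $\vnu T=\vzero$.

The explicit expression follows from Lemma~\ref{t:eta}. For the last claim,
the non-negative solutions of $\vnu T=\vzero$ are the non-negative
combinations of the stationary vectors of the closed classes, and $\vm$ does
not vanish identically on a closed class, by admissibility.
\end{proof}

\begin{thm}\label{t:conv}
Assume that $T$ has only one closed class $\KK$, and that $\vm$ is finite on
$\KK$. Then $\pi$ is unique, and $\|qR_q(z,\cdot)-\pi\|\to0$ as $q\to0$, for
every $z\in\EE$. If, in addition, $\pi((0,\infty)\times\{j\})>0$ for some
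$j\in\MM_\sigma$, then the law at time $t$ of the process started at $z$
converges in total variation, as $t\to\infty$, to the image of $\pi$.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem~\ref{t:stat}. Write
$qR_q(z,\cdot)=qR^0_q(z,\cdot)+\vnu_qM_q$, with
$\vnu_q=qH_q(z)\Pi(-T(q))^{-1}$. The mass of the first term tends to zero. By
(\ref{e:MT}), we have for $q<1$
\[
-\vnu_qT(1)=qH_q(z)\Pi+(1-q)\vnu_qM_qH_1\Pi ,
\]
and $\vnu_qM_q\vone\le1$, so that $\vnu_q$ is bounded. The matrix $T-T(q)$ is
non-negative, and its row sums
$qM_q\vone=qS\vone+qN\eta_q\vone+J(\vone-H_q\vone)$ tend to zero by dominated
convergence. Every limit point of $\vnu_q$ is therefore invariant for $T$.

For $b\notin\KK$, column $b$ of $(-T(q))^{-1}$ is bounded by the finite column
$b$ of $\int_0^\infty e^{Tt}\,\ud t$. Thus $(\vnu_q)_b=O(q)$, and
$(\vnu_q)_b(M_q\vone)_b\to0$. For $b\in\KK$, row $b$ of $M_q$ converges in
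total variation to that of $M$, by (\ref{e:MT}). Since the total mass is one,
$\vnu_q\to\vnu$, and the first claim follows.

Next, take a compact set $\Gamma\subset(0,\infty)\times\{j\}$ with
$\pi(\Gamma)>0$. By the first claim, $\Gamma$ is reached from every $z\in\EE$
with probability at least $\pi(\Gamma)$. From any point of $\Gamma$, the
process visits $(2,j)$ and then $(1,j)$ within one unit of time, with a
probability bounded away from zero. By L\'evy's zero-one law, both points are
visited at arbitrarily large times, and the process regenerates at the returns
to $(1,j)$ that follow a visit to $(2,j)$.

The same lower bound shows that the expected time in $\Gamma$ during a cycle
is finite. The mean cycle length is then finite, since the long-run fraction
of time in $\Gamma$ is not zero. With positive probability, a cycle contains
no change of phase and no visit to zero, so that the law of its length has an
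absolutely continuous component. A regenerative process with these two
properties converges in total variation \cite[Corollary VI.1.4]{a03}, and the
first claim identifies the limit.
\end{proof}

\begin{rem}\em
The second claim needs some additional condition. With one phase, $\sigma=0$,
$\mu=-1$ and an immediate jump from 0 to 1, the process is periodic.
\end{rem}

As a first application, we extend (\ref{e:LN}) to zero variances and to
reducible $Q$.

\begin{cor}\label{t:sticky}
The sticky MMBM defined by (\ref{e:V}) is the extension with $\BB=\MM$, blocks
reduced to single states, $J=0$, and
\begin{align*}
&S_{ii}=1/\omega_i,\quad N_{ii}=1 &&\text{for }i\in\MM_\sigma,\\
&S_{ii}=1+|\mu_i|/\omega_i,\quad L_{i\cdot}=Q_{i\cdot}
 &&\text{for }i\in\MM_d\cup\MM_0,\\
&N_{ii}=1 &&\text{for }i\in\MM_u,
\end{align*}
all other entries being zero. Its stationary distribution functions are
\[
\vG(x)=\vnu\big(S+N(-F)^{-1}(I-e^{Fx})\Phi\big),
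\]
where $\vnu\ge\vzero$, $\vnu T=\vzero$ and $\vG(\infty)\vone=1$. Row $i$ of
$T$ is $U_{i\cdot}$ for $i\in\MM_\sigma$, it is
$U_{i\cdot}-\vect e_i^{\sf T}$ for $i\in\MM_u$, and it is $Q_{i\cdot}$
otherwise.
\end{cor}

\begin{proof}
Let $Z$ be the regulated level, and let $u=R_qg$ for these data, with
$g\in\CC$. We apply It\^o's formula to $e^{-qV(t)}u(Z(t),\varphi(t))$ and
examine its drift, divided by $e^{-qV(t)}$. Above zero, it is $-g\,\ud t$. At
zero, in a phase $i\in\MM_\sigma$, it is
$(u_i'(0+)-qu(i)/\omega_i)\,\ud r_i$. At zero, in a phase
$i\in\MM_d\cup\MM_0$, we have $\ud V=S_{ii}\,\ud t$, and it is
$(\sum_kQ_{ik}u(k)-qS_{ii}u(i))\,\ud t$. In a phase $i\in\MM_u$, the level
leaves zero at once and $u(i)=u_i(0+)$. By (\ref{e:bc}), each of these drifts
is equal to $-g\,\ud V$. Hence
$u=\E\int_0^\infty e^{-qV}g(Z,\varphi)\,\ud V$, which is the resolvent of the
time-changed process. We conclude by Theorem~\ref{t:stat}.
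\end{proof}

If all $\sigma_i>0$, we recover (\ref{e:LN}) by Lemma~\ref{t:eta}, the vector
$\gamma\vnu$ of (\ref{e:LN}) being our $\vnu\Theta^{-1}$.

\section{Flip-flop fluid queues}
\label{s:flip}

Put $\vare=1/\sqrt\lambda$. In the flip-flop process of \cite{ln15}, a sign
$\kappa=\pm1$ changes at rate $\lambda$, independently of the phase, and the
level $X_\lambda$ moves at the rate $\mu_i+\kappa\sigma_i/\vare$. We take
$\lambda$ so large that this rate has the sign of $\kappa$ for all
$i\in\MM_\sigma$.

A {\em boundary rule} is a pair of matrices, $B_0$ on $\BB\times\BB$ with
non-negative off-diagonal entries and $B_1\ge0$ on $\BB\times\MM_+$, such that
$B_0\vone+B_1\vone=\vzero$. When the queue reaches zero in phase $i$, it
enters the state $i\in\BB$. It then moves within $\BB$ at the rates $B_0$, and
it leaves zero from state $k$, in phase $j$ and with $\kappa=1$, at the rate
$(B_1)_{kj}$. The rule may depend on $\lambda$ in any manner. We denote by
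$R^\lambda_q$ the resolvent of the queue. In all the distributions below, the
sign is summed out.

For $u=R^0_qg+H_qv$, let $u^\lambda(x,\kappa,i)$ be the same expectation,
computed for the flip-flop process up to its first return $\tau_\lambda$ to
zero. The starting points include $(0+,1,j)$, for $j\in\MM_+$. For positive
variances and $g=0$, the expansion (\ref{e:second}) below is that of the first
return matrix in \cite{ln15,ln17}.

\begin{lem}\label{t:excursion}
Fix $q\ge0$. Uniformly in $g\in\CC$ and $v$ with $\|g\|,\|v\|\le1$,
\begin{align}
u^\lambda(x,\kappa,i)&=u_i(x)+O(\vare),\label{e:first}\\
u^\lambda(0+,1,j)&=v_j+\vare\sigma_ju_j'(0+)+O(\vare^2)
 \qquad\text{for }j\in\MM_\sigma.\label{e:second}
\end{align}
The first estimate is uniform in $x$ if $q>0$, and uniform for bounded $x$ if
$q=0$.
\end{lem}

\begin{proof}
Let $\cA_\lambda$ be the generator of the flip-flop process. For a function
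$f$ of level and phase, put $f^\vare=f+\frac12\vare\kappa\Theta f'$. The terms
of order $1/\vare$ in $\cA_\lambda f^\vare$ cancel, and
\begin{equation}\label{e:test}
(\cA_\lambda-q)f^\vare=(\cA-q)f
 +\tfrac12\vare\kappa\big(D\Theta f''+(Q-qI)\Theta f'\big).
\end{equation}
The error involves derivatives in the phases of $\MM_\sigma$ only.

Let $z$ be the starting point, let $z'$ be the state at time $\tau_\lambda$,
and put
$I(z)=\E_z\int_0^{\tau_\lambda}e^{-qt+\delta X_\lambda(t)}\,\ud t$. By
(\ref{e:lyap}) and (\ref{e:test}), we have $\ell^\vare>0$ and
$(\cA_\lambda-q)\ell^\vare\le-\frac12e^{\delta x}$ for small $\vare$. Dynkin's
formula gives
\begin{equation}\label{e:I}
\tfrac12I(z)\le\ell^\vare(z)-\E_z[e^{-q\tau_\lambda}\ell^\vare(z')] .
\end{equation}
In particular $I(z)$ is finite, and this allows us to use Dynkin's formula for
$u^\vare$ up to time $\tau_\lambda$. By Lemma~\ref{t:regular}, and because
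$\kappa=-1$ when zero is reached in a phase of $\MM_\sigma$, we obtain for
$z=(x,\kappa,i)$
\begin{align}
u^\lambda(z)={}&u_i(x)+\tfrac12\vare\kappa(\Theta u')_i(x)\nonumber\\
&+\tfrac12\vare\,\E_z\big[e^{-q\tau_\lambda}
 (\Theta u')_{\varphi(\tau_\lambda)}(0+)\big]+O(\vare I(z)).\label{e:dynkin}
\end{align}
If $q>0$, the derivatives are bounded and $I(z)$ may be replaced by $1/q$.
This proves (\ref{e:first}).

Now take $z=(0+,1,j)$ with $j\in\MM_\sigma$. By (\ref{e:first}) with $g=0$ and
$v=\vect e_j$, we have
$\E_z[e^{-q\tau_\lambda};\varphi(\tau_\lambda)=j]=1-O(\vare)$. Hence
$I(z)=O(\vare)$ by (\ref{e:I}), and the expectation in (\ref{e:dynkin}) is
$\sigma_ju_j'(0+)+O(\vare)$. This proves (\ref{e:second}).
\end{proof}

Put $\vare_j=\vare\sigma_j$ for $j\in\MM_\sigma$ and $\vare_j=1$ for
$j\in\MM_u$, and let $E_\lambda=\diag(\vare_j)$. Let $I_\sigma$ be the matrix
on $\MM_+\times\BB$ with entries 1 at $(j,j)$ for $j\in\MM_\sigma$, and 0
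elsewhere. The counterparts of (\ref{e:TM}) are
\[
T_\lambda(q)=B_0-qI+B_1(I_\sigma+E_\lambda U(q)),\qquad
M_{\lambda,q}=I+B_1E_\lambda\eta_q .
\]
They involve the first passage quantities of the MMBM only.

\begin{thm}\label{t:uniform}
For each $q\ge0$ there are constants $C$ and $\lambda_0$, depending only on
$q$, $Q$, $D$, $\Theta$ and $|\BB|$, such that the following holds for every
$\lambda\ge\lambda_0$ and every boundary rule.
\begin{itemize}
\item[(a)] If $q>0$, then for all $k\in\BB$
\[
\big\|R^\lambda_q(k,\cdot)
 -\big((-T_\lambda(q))^{-1}M_{\lambda,q}\big)(k,\cdot)\big\|\le C/\sqrt\lambda .
\]
\item[(b)] If $q=0$, the stationary distributions of the queue are the
mixtures of distributions $\pi_{\lambda,\KK}$, one for each closed class $\KK$
of the generator $T_\lambda(0)$, and
\[
\|\pi_{\lambda,\KK}-\vnu M_{\lambda,0}\|\le C/\sqrt\lambda ,
\]
where $\vnu$ is carried by $\KK$, $\vnu T_\lambda(0)=\vzero$ and
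$\vnu M_{\lambda,0}\vone=1$.
\end{itemize}
\end{thm}

\begin{proof}
Define the matrix $\Psi$ and the kernel $\Upsilon$ by
$u^\lambda(0+,1,\cdot)=\Psi v+\Upsilon g$, and put $T^*=B_0-qI+B_1\Psi$ and
$M^*=I+B_1\Upsilon$. For $q>0$, we condition on the first transition and find
that the rows of $R^\lambda_q$ on $\BB$ are $(-T^*)^{-1}M^*$. For $q=0$, the
excursions have finite mean by (\ref{e:I}), and $T^*$ is the generator of the
queue observed in $\BB$ only. By regeneration at a state of $\BB$, each closed
class of $T^*$ gives the stationary distribution $\vnu^*M^*$, with $\vnu^*$
carried by the class, $\vnu^*T^*=\vzero$ and $\vnu^*M^*\vone=1$. All others
are mixtures of these, as the queue eventually enters a closed class.

We say that two non-negative quantities {\em agree} if they are both zero, or
if their ratio is $1+O(\vare)$ uniformly in the rule. The entries of $\Psi$
agree with those of $I_\sigma+E_\lambda U(q)$. Indeed, both entries $(j,i)$
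are zero unless $i\in\MM_-$ is equal to $j$ or accessible from $j$. In that
case, by Lemmas~\ref{t:regular}(c) and~\ref{t:excursion}, they are either of
exact order 1 with a difference $O(\vare)$, or of exact order $\vare$ with a
difference $O(\vare^2)$. By the same lemmas, each row of
$\Upsilon-E_\lambda\eta_q$ has a norm at most $O(\vare)$ times the mass of
that row of $E_\lambda\eta_q$.

These relations are preserved by sums with non-negative coefficients, whatever
the size of the coefficients. Therefore the off-diagonal entries of $T^*$ and
$T_\lambda(q)$ agree, and
\begin{equation}\label{e:rows}
\|M^*(k,\cdot)-M_{\lambda,q}(k,\cdot)\|\le O(\vare)\,(M_{\lambda,q}\vone)_k .
\end{equation}
In particular, the killing rates $-T^*\vone=qM^*\vone$ and
$-T_\lambda(q)\vone=qM_{\lambda,q}\vone$ agree, and the two matrices have the
same classes.

By the matrix-tree theorem \cite{c82}, the stationary probabilities of an
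irreducible generator, and the entries of minus the inverse of a transient
sub-generator, are ratios of polynomials in the off-diagonal entries and the
killing rates. These polynomials have non-negative coefficients, and their
degrees do not exceed the order of the matrix. Hence the entries of
$(-T^*)^{-1}$ and $(-T_\lambda(q))^{-1}$ agree if $q>0$, and those of $\vnu^*$
and $\vnu$ agree if $q=0$. We conclude by (\ref{e:rows}), using
$(-T_\lambda(q))^{-1}M_{\lambda,q}\vone=\vone/q$ in the first case and
$\vnu M_{\lambda,0}\vone=1$ in the second.
\end{proof}

We say that a sequence of queues with $\lambda\to\infty$ {\em converges} to
the extension $\{R_q\}$ if, for every $q>0$,
\begin{equation}\label{e:convergence}
\sup_z\|R^\lambda_q(z,\cdot)-R_q(z,\cdot)\|\longrightarrow0 .
\end{equation}
The supremum is over all starting states, with both signs.

\begin{thm}\label{t:limits}
\begin{itemize}
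\item[(a)] Every sequence of flip-flop queues with $\lambda\to\infty$ has a
subsequence that converges to an extension with $J=0$.
\item[(b)] Every extension with $J=0$ is the limit of a family of flip-flop
queues.
\item[(c)] If the entries of $B_0$ and $B_1$ are rational functions of
$\sqrt\lambda$, then the whole family converges, and the error in
(\ref{e:convergence}) is $O(1/\sqrt\lambda)$. Under Assumption~\ref{a:drift},
each $\pi_{\lambda,\KK}$ converges at the same rate, in total variation, to a
stationary distribution of the limit.
\end{itemize}
\end{thm}

\begin{proof}
(a) The rows of $(-T_\lambda(q))^{-1}M_{\lambda,q}$ have mass $1/q$. They are
non-negative combinations of the point masses on $\BB$ and of the rows of
$\eta_q$, and so their coefficients are bounded. By Theorem~\ref{t:uniform},
the rows of $R^\lambda_q$ on $\BB$ converge in total variation along a
subsequence, for all rational $q$. They then converge for all $q>0$, because
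$\|R^\lambda_q(z,\cdot)-R^\lambda_p(z,\cdot)\|\le|1/p-1/q|$. We take the
limits as the rows of $R_q$ on $\BB$, and define the other rows by
(\ref{e:ext}). Then (\ref{e:convergence}) follows from (\ref{e:first}). The
resolvent equation passes to this uniform limit, so that $\{R_q\}$ is an
extension.

Let $f\ge0$ be smooth with compact support in $\II$, and put $g=(q-\cA)f$,
with $g=0$ on $\BB$. Then $R^0_qg=f$ and $\eta_qg=\nabla f=\vzero$. From the
form of the rows, $R_qg=0$ on $\BB$. By (\ref{e:linear}), $Jf=M_qg=\vzero$,
and so $J=0$.

(b) Choose a state $k_c$ in each block $c$. From a state $k\in b$, we let the
transition rates be $(S_{bk}+\vare)^{-1}$ times the following:
\begin{itemize}
\item $\vare^{-3}$, to each other state of $b$;
\item $L_{bc}/|b|$, to the state $k_c$, for $c\ne b$;
\item $N_{bj}/(|b|\vare_j)$, for a departure in phase $j$.
\end{itemize}
Take $g\in\CC$ with $\|g\|\le1$. The vector $v=(R^\lambda_qg)|_\BB$ is bounded
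by $1/q$ and satisfies
\begin{align*}
(S_{bk}+\vare)(qv_k-g(k))={}&\vare^{-3}\sum_{l\in b}(v_l-v_k)
 +\frac1{|b|}\sum_{c\ne b}L_{bc}(v_{k_c}-v_k)\\
&+\frac1{|b|}\sum_j\frac{N_{bj}}{\vare_j}\big(u^\lambda(0+,1,j)-v_k\big).
\end{align*}
Every term other than the first one on the right is $O(1/\vare)$. Hence
$v=\Pi w+O(\vare^2)$, where $w_b$ is the average of $v$ over $b$. We sum the
equations over $k\in b$, so that the first term on the right cancels. By
Lemma~\ref{t:excursion}, and since $N_{bj}=0$ for $j\in\MM_\sigma\setminus b$,
what remains is (\ref{e:bc}) for $R^0_qg+H_q\Pi w$, up to $O(\vare)$. Thus
$T(q)w+M_qg=O(\vare)$, and (\ref{e:convergence}) follows from (\ref{e:first}).

(c) The bounded coefficients in the proof of (a) are now rational functions of
$\vare$. They converge as $\vare\to0$, with an error $O(\vare)$, and the first
claim follows. The closed classes of $T_\lambda(0)$ do not depend on $\lambda$
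when $\lambda$ is large, and the same argument applies to the coefficients of
$\vnu M_{\lambda,0}$. By Theorem~\ref{t:uniform}(b), $\pi_{\lambda,\KK}$
converges at the rate $O(\vare)$. Its limit is stationary by
(\ref{e:convergence}).
\end{proof}

\begin{rem}\em
The rate in (c) is the best possible. Take one phase, with $\mu<0<\sigma$ and
$B_1=\lambda$. The queue is then the regulated flip-flop process. Its
stationary mass at zero is $|\mu|/(|\mu|+\sigma\sqrt\lambda)$, while its limit
has no mass at zero.
\end{rem}

At level zero the state may change faster and faster, so that its paths need
not converge. We record the level, and the phase above zero, in a vector
$\vect Y\in\RR^m$, equal to $x\vect e_i$ in the state $(x,i)$ and to $\vzero$
at level zero.

\begin{thm}\label{t:weak}
Assume that (\ref{e:convergence}) holds, and fix an initial state. Then
$\{\vect Y_\lambda(t)\}$ converges weakly, in the Skorokhod space
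$D([0,\infty),\RR^m)$, to the vector $\{\vect Y(t)\}$ associated with the
process of Theorem~\ref{t:process}.
\end{thm}

\begin{proof}
By (\ref{e:test}) with $f(x)=x\vone$, the process
$X_\lambda+\frac12\vare\kappa\sigma_\varphi$ has a bounded drift. The
predictable variation of its martingale part grows at a bounded rate, since
the jumps are $O(\vare)$ and occur at a rate $O(\vare^{-2})$. By Doob's
inequality,
\[
\E\big[\sup_{t\le s}|X_\lambda(t)-X_\lambda(0)|^2\big]\le C(s+\vare^2)
\qquad\text{for }s\le1 .
\]
Suppose that $\vect Y_\lambda$ moves by more than $5a$ during $[0,s]$. If the
initial level is at least $2a$, then the free process changes phase or moves
by $a$ during that interval. Otherwise, the level reaches $2a$ and then moves
by $a$. The probability of the event is therefore at most
$C(1+a^{-2})(s+\vare^2)$, for all initial states and all rules. By the strong
Markov property, Aldous's condition holds, and it controls the Skorokhod
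modulus of continuity \cite[Theorem 16.11]{k02}. As the level is continuous
and starts from a fixed value, its supremum on compact intervals is tight too.
Thus the sequence is tight.

For $g_1,\ldots,g_n\in C_0(\RR^m)$, the Laplace transform in
$(t_1,\ldots,t_n)$ of $\E[\prod_kg_k(\vect Y_\lambda(t_1+\cdots+t_k))]$ is
$R^\lambda_{q_1}(g_1R^\lambda_{q_2}(g_2\cdots R^\lambda_{q_n}g_n))$. By
(\ref{e:convergence}), it converges to the same expression with $R$ in place
of $R^\lambda$. By uniqueness of Laplace transforms and right continuity,
every weak limit has the finite-dimensional distributions of $\vect Y$.
\end{proof}

\section{Resampling without irreducibility}
\label{s:resampling}

We return to the setting of \cite[Section 7]{ln17}, where all $\sigma_i>0$ and
$\BB=\MM$. We consider the rules
\[
B_1=\sqrt\lambda\,A,\qquad B_0=\sqrt\lambda\,\wA+Q_0+\wQ/\sqrt\lambda .
\]
Here $A\ge0$, the off-diagonal entries of $\wA$ are non-negative, $A+\wA$ and
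$Q_0$ are generators, and $\wQ$ is such that $(B_0,B_1)$ is a rule for large
$\lambda$. In \cite{ln17}, $Q_0=0$ and $A+\wA$ is either zero or irreducible.
We allow any class structure. Let the rows $\vect\xi_b$ of the matrix $\Xi$ be
the stationary probability vectors of the closed classes $b$ of $A+\wA$, and
let $P_{kb}$ be the probability, under that generator, of absorption in $b$
starting from $k$.

\begin{cor}\label{t:resampling}
These queues converge, at the rate $1/\sqrt\lambda$ in the sense of
(\ref{e:convergence}), and weakly in the sense of Theorem~\ref{t:weak}. Under
Assumption~\ref{a:drift}, the stationary distribution functions of the limit
are
\begin{equation}\label{e:resampling}
\vG(x)=\vnu\,\Xi\big(I+2A(-K)^{-1}(I-e^{Kx})\Theta^{-1}\big),
\end{equation}
where $\vnu\ge\vzero$, $\vnu\,\Xi(Q_0+A\Theta U)P=\vzero$ and
$\vG(\infty)\vone=1$.
\end{cor}

\begin{proof}
The convergence follows from Theorems~\ref{t:limits}(c) and~\ref{t:weak}. The
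vector $v_\lambda=(-T_\lambda(q))^{-1}M_{\lambda,q}g$ tends to
$v=(R_qg)|_\BB$, and it satisfies
\[
\big(\vare^{-1}(A+\wA)+Q_0+\vare\wQ-qI+A\Theta U(q)\big)v_\lambda
 +g|_\BB+A\Theta\eta_qg=\vzero .
\]
We multiply this equation first by $\vare$, and separately by $\Xi$, and we
let $\vare\to0$. With $u=R_qg$, we find
\[
(A+\wA)v=\vzero,\qquad \Xi(Q_0v+A\Theta\nabla u)=\Xi(qv-g|_\BB).
\]
This is (\ref{e:bc}) for the following admissible data, with $J=0$. Each
closed class $b$ is a block, and its rows in $S$, $N$ and $L$ are
$\vect\xi_b$, $\vect\xi_bA\Theta$ and $\vect\xi_bQ_0\Pi$. Each transient phase
$k$ is a block, its rows in $S$ and $N$ are zero, and its row in $L$ is row
$k$ of $(A+\wA)\Pi$. The rows of $M$ vanish on the blocks of the second kind,
and the generator $T$, censored to the blocks of the first kind, is
$\Xi(Q_0+A\Theta U)P$. We conclude by Theorem~\ref{t:stat} and
Lemma~\ref{t:eta}.
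\end{proof}

\begin{rem}\em
If $A$ is diagonal, $\wA=-A$ and $Q_0=0$, then $\Xi=P=I$ and
(\ref{e:resampling}) reduces to (\ref{e:LN}).

If $A+\wA$ is irreducible and $A\ne0$, there is one block, and $\vect\xi A$ is
proportional to the stationary vector $\vect\beta$ of $(-\wA)^{-1}A$. Then
$\vG(x)$ is proportional to
$\vect\beta(-\wA^{-1}+2(-K)^{-1}(I-e^{Kx})\Theta^{-1})$, which is the formula
of \cite[Theorem 7.5]{ln17}. The constant is determined by
$\vG(\infty)\vone=1$. The one printed in the arXiv version of \cite{ln17}
normalizes the distribution at regeneration epochs instead, and it depends on
$q$.

In this second case, the limit is a sticky Walsh-type process on a star with
$m$ rays. It leaves the center along ray $j$ with a weight proportional to
$\beta_j\sigma_j$, and it changes ray at the rates $Q$ away from the center.
\end{rem}

\section{Concluding remarks}
\label{s:conclusion}

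The two sticky processes of \cite{ln17} correspond to the finest and to the
coarsest partition of the states at level zero. All the partitions in between
occur, and Theorem~\ref{t:class} shows that sojourns, departures, transitions
and jumps are the only other ingredients.

When $J=0$, the MMBM enters the stationary distribution only through $U$, $F$
and $\Phi$. These matrices come from two first passage problems, or from a
single one if all variances are positive. Once they are known, each new
boundary mechanism requires one linear system of order at most $|\BB|$. By
Theorem~\ref{t:uniform}, the same holds for the fluid queues up to an error
$C/\sqrt\lambda$, however widely their rates at the boundary differ in size.

We have assumed throughout that there is one boundary and that $\BB$ is
finite. Finite buffers, and holding times at zero with general distributions,
are not covered by our results.

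\end{document}
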